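\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Vol}{Vol}

\title{An elementary count of algebraic $S$-integers of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

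\begin{document}

\begin{abstract}
Let $k$ be a number field and let $S$ be a finite set of its places that includes all the infinite ones. We give a short proof of Barroero's asymptotic formulas for $S$-integral points of bounded height and for algebraic $S$-integers of bounded height and given degree over $k$. The error terms and their uniformity in $k$ are preserved. The proof rests on one tiling of a product of completions of $k$ and needs no previous lattice point counting theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this article we simplify the proof of the main results of Barroero \cite{Bar15}. Throughout, $H$ is the absolute multiplicative Weil height on affine space, $k$ is a number field of degree $m$, and $S$ is a finite set of places of $k$ that includes the set $S_\infty$ of infinite places. Let $\cO_S$ be the ring of $S$-integers and $\cO_{\overline S}$ its integral closure in an algebraic closure of $k$. For positive integers $n$ and $e$ we consider
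$$
\cO_S(n,e)=\left\{\boldsymbol{\alpha}\in\cO_{\overline S}^n : [k(\boldsymbol{\alpha}):k]=e\right\},
$$
and we call $N(\cO_S(n,e),\cH)$ the number of its elements of height at most $\cH$.

Without the integrality condition, the asymptotics were found by Schanuel \cite{Sch} for $e=1$ and by Masser and Vaaler \cite{MV} for $n=1$. For $S=S_\infty$, Widmer \cite{Wid} treated the cases where $e=1$ or $n$ is large compared with $e$. The case $S=S_\infty$, $n=1$ follows from work of Chern and Vaaler \cite{CV} if $k=\Q$ and is due to Barroero \cite{Bar14} in general. Recently, Dietmann, Shankar and Widmer \cite{DSW} counted quadratic integral points over $\Q$ in every dimension. For arbitrary $S$, Chambert-Loir and Tschinkel \cite{CLT} showed by harmonic analysis that the number of $S$-integral points of bounded log-anticanonical height on a partial equivariant compactification of a vector group is asymptotic to a volume. The two theorems below, which have error terms uniform in $k$, are Theorems 1.1 and 1.2 of \cite{Bar15}.

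Let $k$ have $r$ real places, $s$ complex places and discriminant $\Delta_k$. Put $S_\fin=S\setminus S_\infty$, and let $\fN(S)$ be the list of the norms $\fN(\fp_v)$ of the prime ideals attached to the places $v\in S_\fin$. The constants in the main terms are
$$
B^{(n)}_{k,S}=\frac{n^{r+s-1}2^{sn}m^{|S|-1}}{(|S|-1)!\,|\Delta_k|^{n/2}}\prod_{v\in S_\fin}\frac{1-\fN(\fp_v)^{-n}}{\log\fN(\fp_v)}
$$
and, with $J=\lfloor (n-1)/2\rfloor$,
$$
C_{\R,n}=2^{n-J}\frac{n^J}{J!}\prod_{j=1}^{J}\left(\frac{2j}{2j+1}\right)^{n-2j},\qquad C_{\C,n}=\frac{\pi^n n^n}{(n!)^2}.
$$

\begin{theorem}\label{thmvect}
For all $\cH\geq2$ we have
$$
N(\cO_S(n,1),\cH)=(2^r\pi^s)^nB^{(n)}_{k,S}\cH^{mn}(\log\cH)^{|S|-1}+
\begin{cases}
O\left(\cH^{mn}(\log\cH)^{|S|-2}\right)&\text{if }|S|>1,\\
O\left(\cH^{mn-1}\right)&\text{if }|S|=1,
\end{cases}
$$
with implied constants depending only on $m$, $n$ and $\fN(S)$.
\end{theorem}

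\begin{theorem}\label{thmint}
Put $\mathcal L=\log\cH$ if $(m,e)=(1,2)$, and $\mathcal L=1$ in all other cases. For all $\cH\geq2$ we have
$$
N(\cO_S(1,e),\cH)=e^{|S|}C_{\R,e}^rC_{\C,e}^sB^{(e)}_{k,S}\cH^{me^2}(\log\cH)^{|S|-1}+
\begin{cases}
O\big(\cH^{me^2}(\log\cH)^{|S|-2}\big)&\text{if }|S|>1,\\
O\left(\cH^{e(me-1)}\mathcal L\right)&\text{if }|S|=1,
\end{cases}
$$
with implied constants depending only on $m$, $e$ and $\fN(S)$.
\end{theorem}

Barroero deduces both statements from a theorem on more general heights \cite[Theorem 3.1]{Bar15}. We prove that theorem too, under weaker hypotheses, as Theorem \ref{mainthm}.

The proof in \cite{Bar15} writes $\cO_S^n$ as an infinite union of lattices in $\R^{mn}$. Each lattice is handled by the o-minimal counting theorem of Barroero and Widmer \cite{BW}, which builds on Davenport's \cite{Dav}. This requires the Tarski--Seidenberg principle and the volumes of coordinate projections computed in \cite{Bar14}. The estimates are then combined by M\"obius inversion and an induction on $|S_\fin|$. The same counting theorem and projection volumes underlie the recent count of algebraic integers in a residue class in \cite{BDW}.

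None of these steps is needed here. We view $\cO_S^n$ as a single lattice in $\prod_{v\in S}k_v^n$. A tiling bounds the counting error by the difference between the volumes of a slightly larger and a slightly smaller height ball (Lemma \ref{lemcount}). One computation, in which finite and infinite places enter together, gives the same asymptotic formula for the volumes of the original ball and of the two perturbed ones (Lemma \ref{lemvol}). It therefore yields the main term and the error term at once. Beyond textbook facts, the only result we quote is Chern and Vaaler's volume formula for the Mahler measure. As in \cite{Bar15}, it is needed for Theorem \ref{thmint} alone.

Several ideas are borrowed. The comparison with the volume of a height ball is the point of view of \cite{CLT}. Counting by tiles goes back to Gauss, and perturbing the region is the idea of well-roundedness; see \cite{EM} and, for $S$-integral points, \cite{BO}. With Voronoi cells as tiles one usually thickens the boundary by the covering radius, as in \cite{Feh}, but that radius grows with $|\Delta_k|$. A bounded overlap argument lets us thicken by $1$ instead, and this gives the uniformity in $k$. (For Lipschitz boundaries, uniformity of this kind is found in \cite[Lemma 2]{MV}.) Lemma \ref{lemtube} is a special case of a theorem of Wongkew \cite{Won}. We prove it by comparing a polynomial with its successive derivatives, a device from the study of polynomial threshold functions \cite{Kane,KM}. Finally, the passage from polynomials to their roots in Section \ref{secappl} is that of \cite{MV,Bar14,Bar15}.

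As an illustration, take $k=\Q(i)$ and let $S_\fin$ consist of the place above $2$. Then $B^{(1)}_{k,S}=1/\log2$, and either theorem gives
$$
N(\cO_S(1,1),\cH)=\frac{\pi}{\log2}\cH^2\log\cH+O(\cH^2).
$$

\section{Preliminaries}\label{prelim}

For a place $v$ of $k$, let $k_v$ be the completion, $d_v$ the local degree, and $|\cdot|_v$ the absolute value that extends the usual real or $p$-adic one on $\Q$. Thus
$$
H(\ba)=\prod_v\max\{1,|a_1|_v,\dots,|a_n|_v\}^{d_v/m}\qquad(\ba\in k^n).
$$
This value does not change when $k$ is enlarged, and conjugate points have equal heights \cite[Chapter 1]{BG}. For finite $v$, let $\cO_v$ be the valuation ring of $k_v$. For infinite $v$ we identify $k_v$ with $\R$ or $\C=\R^2$, so that $k_v^n=\R^{d_vn}$. Euclidean length is denoted by $|\cdot|$ and Lebesgue measure by $\Vol$.

We need two standard facts of algebraic number theory.
\begin{enumerate}[(A)]
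\item The diagonal image of $\cO_k^n$ in $\prod_{v\in S_\infty}k_v^n=\R^{mn}$ is a lattice of determinant
$$
D=2^{-sn}|\Delta_k|^{n/2}\geq2^{-sn}.
$$
Its non-zero vectors have length at least $1$, since a non-zero algebraic integer has a conjugate of modulus at least $1$.
\item The natural map $\cO_S\to\prod_{v\in S_\fin}k_v/\cO_v$ has kernel $\cO_k$ and is onto, by the Chinese remainder theorem (strong approximation).
\end{enumerate}

A subset of $\R^d$ is \emph{semialgebraic} if it is a finite union of sets, each defined by finitely many polynomial equations and strict polynomial inequalities. A function is semialgebraic if its graph is. We use nothing about such sets beyond this definition.

\section{A generalization}

We shall allow other local heights at the infinite places, subject to the following conditions.

\begin{definition}\label{defadm}
A continuous function $\Phi:\R^d\to[1,\infty)$ is \emph{admissible}, with constant $C>0$, if
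\begin{enumerate}[(i)]
\item $|\x|=O(\Phi(\x))$ on $\R^d$;
\item there is a non-zero real polynomial $F$ such that $F(\x,\Phi(\x))=0$ for all $\x$;
\item $\Vol\{\Phi\leq T\}=CT^d+O(T^{d-1})$ for $T\geq1$.
\end{enumerate}
\end{definition}

Fix a system $\mathcal N$ of $r$ admissible functions on $\R^n$ and $s$ on $\C^n$. Given a field $k$ of signature $(r,s)$, we index them by the infinite places as $\Phi_v:k_v^n\to[1,\infty)$, with constants $C_v$. For finite $v$ we put $\Phi_v(\x)=\max\{1,|x_1|_v,\dots,|x_n|_v\}$. Let
$$
H_{\mathcal N}(\ba)=\prod_v\Phi_v(\ba)^{d_v/m},\qquad
\cO_S^{\mathcal N}(\cH)=\{\ba\in\cO_S^n:H_{\mathcal N}(\ba)\leq\cH\}.
$$

\begin{theorem}\label{mainthm}
Let $\cH_0>1$. For all $\cH\geq\cH_0$ we have
$$
\left|\cO_S^{\mathcal N}(\cH)\right|=\Big(\prod_{v\in S_\infty}C_v\Big)B^{(n)}_{k,S}\cH^{mn}(\log\cH)^{|S|-1}+
\begin{cases}
O\left(\cH^{mn}(\log\cH)^{|S|-2}\right)&\text{if }|S|>1,\\
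O\left(\cH^{mn-1}\right)&\text{if }|S|=1,
\end{cases}
$$
with implied constants depending only on $\mathcal N$, $\fN(S)$ and $\cH_0$.
\end{theorem}

Let us check that this contains \cite[Theorem 3.1]{Bar15}. That theorem has the same conclusion for $\Phi_v(\x)=N_v(1,\x)$, where $N_v:k_v^{n+1}\to[0,\infty)$ is continuous and semialgebraic, vanishes only at the origin, and satisfies $N_v(w\z)=|w|N_v(\z)$. It assumes that $\Phi_v\geq1$ and that $\Vol\{\Phi_v\leq T\}$ is, for $T\geq1$, a polynomial of degree $d_vn$ with leading coefficient $C_v$.

The last assumption gives (iii). Condition (i) holds because $N_v$ has a positive minimum on the unit sphere. For (ii), substitute $z_0=1$ in a description of the graph of $N_v$. This presents the graph of $\Phi_v$ as a finite union of non-empty pieces defined by polynomial equations and strict inequalities. A graph has no interior points, so each piece involves an equation that is not identically zero. Choose one for each piece and let $F$ be their product.

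\section{Proof of Theorems \ref{thmvect} and \ref{thmint}}\label{secappl}

The function $\max\{1,|z_1|,\dots,|z_n|\}$ is a root of $(T-1)\prod_j(T^2-|z_j|^2)$. It is therefore admissible, with constant $2^n$ on $\R^n$ and $\pi^n$ on $\C^n$. The associated height is $H$, and only finitely many signatures occur for a given $m$. So Theorem \ref{thmvect} is a case of Theorem \ref{mainthm}.

For Theorem \ref{thmint} we use the Mahler measure
$$
M(\z)=\prod_{i=1}^n\max\{1,|\alpha_i|\},\qquad\text{where}\quad X^n+z_1X^{n-1}+\dots+z_n=\prod_{i=1}^n(X-\alpha_i).
$$
Chern and Vaaler \cite[(1.16), (1.17)]{CV} proved that, for $T\geq1$, the volume of $\{M\leq T\}$ in $\R^n$ is a polynomial in $T$ with leading term $C_{\R,n}T^n$, and that in $\C^n$ it is a polynomial with leading term $C_{\C,n}T^{2n}$. (A misprint in their (1.16) is corrected in \cite[Section 4]{Bar15}.)

\begin{lemma}
The function $M$ is admissible on $\R^n$ and on $\C^n$, with constants $C_{\R,n}$ and $C_{\C,n}$.
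\end{lemma}

\begin{proof}
The roots of a monic polynomial vary continuously, so $M$ is continuous. We have $|z_j|\leq2^nM(\z)$, which gives (i), and (iii) has just been quoted. For $I\subseteq\{1,\dots,n\}$ put $\alpha_I=\prod_{i\in I}\alpha_i$. The product
$$
\prod_{I,I'}\left(T^2-\alpha_I\overline{\alpha_{I'}}\right)
$$
is symmetric in the $\alpha_i$ and, separately, in the $\overline{\alpha_i}$. Hence it is a polynomial in $\z$, $\overline{\z}$ and $T$, monic in $T$. It vanishes at $T=M(\z)$, as one sees from $I=I'=\{i:|\alpha_i|>1\}$. Its real part gives (ii) on both spaces.
\end{proof}

Take $\Phi_v=M$ at every infinite place. Let $f=X^n+a_1X^{n-1}+\dots+a_n\in k[X]$ have roots $\alpha_1,\dots,\alpha_n$ in a finite extension $K$ of $k$. If $w$ is a place of $K$ above $v$, then
$$
\Phi_v(\ba)=\prod_{i=1}^n\max\{1,|\alpha_i|_w\}.
$$
This is the definition if $v$ is infinite and Gauss's lemma if $v$ is finite. The places outside $S$ show that $f\in\cO_S[X]$ exactly when all the $\alpha_i$ lie in $\cO_{\overline S}$. In particular, the monic factors in $k[X]$ of such an $f$ lie in $\cO_S[X]$. Raising to the power $d_w/[K:\Q]$ and multiplying over all $w$, we also get
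$$
M^k(f):=H_{\mathcal N}(\ba)=\prod_{i=1}^nH(\alpha_i).
$$
Thus $M^k$ is multiplicative and at least $1$, and $M^k(f)=H(\alpha_1)^n$ if $f$ is irreducible over $k$.

Let $P_n(Y)$ be the number of monic $f\in\cO_S[X]$ of degree $n$ with $M^k(f)^m\leq Y$, and let $R_n(Y)$ be the number of those that are reducible over $k$. By the above,
\begin{equation}\label{roots}
N(\cO_S(1,e),\cH)=eP_e(Y)-eR_e(Y),\qquad Y=\cH^{me}.
\end{equation}
Theorem \ref{mainthm}, with $n=e$ and height bound $\cH^e$, shows that $eP_e(Y)$ satisfies the formula of Theorem \ref{thmint}. Since $R_1=0$, it remains to bound $R_e(Y)$ for $e\geq2$.

Put $q=|S|-1$. As $|\Delta_k|\geq1$, Theorem \ref{mainthm} gives $P_n(t)=O(t^n(\log t)^q)$ for $t\geq2$, with a constant depending only on $m$, $n$ and $\fN(S)$. Write a reducible $f$ as $gh$, with monic factors of degrees $1\leq a\leq b$, and choose the integer $j$ with $2^j\leq M^k(g)^m<2^{j+1}$. For given $a$ and $b$, the number of possibilities is at most
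$$
\sum_{0\leq j\leq\log_2Y}P_a(2^{j+1})P_b(2^{1-j}Y)=O\Big(Y^b(\log Y)^{2q}\sum_{0\leq j\leq\log_2Y}2^{j(a-b)}\Big).
$$
The last sum is $O(1)$ if $a<b$ and $O(\log Y)$ if $a=b$. Moreover $b\leq e-1$, and $a=b=e-1$ happens only for $e=2$. Therefore
$$
R_2(Y)=O\left(Y(\log Y)^{2q+1}\right),\qquad R_e(Y)=O\left(Y^{e-1}(\log Y)^{2q}\right)\quad(e>2).
$$
These bounds are $O(Y^e(\log Y)^{q-1})$ if $q\geq1$ and $O(Y^{e-1/m}\mathcal L)$ if $q=0$. With \eqref{roots}, this proves Theorem \ref{thmint}.

\section{Counting lattice points}

We work in the group
$$
G=\prod_{v\in S}k_v^n=\R^{mn}\times\prod_{v\in S_\fin}k_v^n,
$$
in which $\cO_S^n$ is embedded diagonally. We regard $\R^{mn}$ and $U=\prod_{v\in S_\fin}\cO_v^n$ as subgroups of $G$. Let $\mu=\prod_{v\in S}\mu_v$, where $\mu_v$ is Lebesgue measure if $v$ is infinite, and the Haar measure with $\mu_v(\cO_v^n)=1$ if $v$ is finite. Let $B$ be the closed unit ball of $\R^{mn}$.

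\begin{lemma}\label{lemcount}
Let $Z\subseteq G$ be compact, with $Z+U=Z$. Let $W$ be the set of $\x\in G$ such that $\x+B$ meets both $Z$ and its complement. Then
$$
\left||Z\cap\cO_S^n|-\frac{\mu(Z)}{D}\right|\leq\frac{6^{mn}}{\Vol(B)}\,\mu(W).
$$
\end{lemma}

\begin{proof}
The set $W$ is measurable, as it is the intersection of a compact set and an open set. Let
$$
P=\{\x\in\R^{mn}:|\x|\leq|\x-\ba|\text{ for all }\ba\in\cO_k^n\}
$$
be the Voronoi cell of the lattice in (A). It is a symmetric convex body of volume $D$ that contains $\frac12B$, and its translates by that lattice tile $\R^{mn}$. Put $\Omega_t=tP\times U$, so that $\mu(\Omega_t)=t^{mn}D$. By (B), the tiles $\ba+\Omega_1$, for $\ba\in\cO_S^n$, cover $G$ and overlap only in null sets. Finitely many of them meet $Z$, and
$$
|Z\cap\cO_S^n|-\frac{\mu(Z)}{D}=\sum_{\ba\in\cO_S^n}\left(\mathbf 1_Z(\ba)-\frac{\mu(Z\cap(\ba+\Omega_1))}{D}\right).
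$$
Each term lies in $[-1,1]$, and it vanishes unless the tile meets both $Z$ and its complement. So it is enough to bound the number $E$ of such tiles.

Let $\ba+\Omega_1$ be one of them. Since $Z+U=Z$, already $\ba+P$ meets both $Z$ and its complement. By subdividing a segment we find $\z\in Z$ and $\z'\notin Z$ in $\ba+P$ with $\z'-\z\in\frac12B$. Then
$$
\z+\left(\tfrac12B\times U\right)\subseteq W\cap(\ba+\Omega_2),
$$
so the set on the right has measure at least $2^{-mn}\Vol(B)$. On the other hand, $\x\in\ba+\Omega_2$ implies $\ba+\Omega_1\subseteq\x+\Omega_3$. Comparing measures, we see that a given $\x$ lies in $\ba+\Omega_2$ for at most $3^{mn}$ points $\ba$. Hence $2^{-mn}\Vol(B)E\leq3^{mn}\mu(W)$.
\end{proof}

The next lemma will be used to control $\mu(W)$, one place at a time.

\begin{lemma}\label{lemtube}
Let $g$ be a non-zero real polynomial on $\R^d$ of degree at most $l$, and let $R\geq1$. The points of $[-R,R]^d$ at distance at most $1$ from a real zero of $g$ form a set of volume $O(R^{d-1})$, with a constant depending only on $d$ and $l$.
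\end{lemma}

\begin{proof}
Consider the sets
$$
E_{h,j}=\{\x\in\R^d:|h(\x)|<2d\,|\partial_jh(\x)|\},
$$
where $1\leq j\leq d$ and $h=\partial^\beta g$ for a multi-index $\beta$ with $0\leq|\beta|\leq l$. Suppose that $\x$ lies in none of them. Then $|\partial^\beta g(\x)|\leq(2d)^{-|\beta|}|g(\x)|$ for every $\beta$. In particular $g(\x)\neq0$, since $g$ is not the zero polynomial. For $|\y|\leq1$, Taylor's formula gives
$$
|g(\x+\y)-g(\x)|\leq|g(\x)|\sum_{\beta\neq0}\frac{(2d)^{-|\beta|}}{\beta!}=\left(\exp(1/2)-1\right)|g(\x)|<|g(\x)|,
$$
so $g(\x+\y)\neq0$. The set to be measured is therefore covered by the $E_{h,j}$.

On a line parallel to the $j$-th axis, $h$ restricts to a polynomial $p(t)$ of degree at most $l$. If $p$ is constant, the line misses $E_{h,j}$. Otherwise $p'(t)/p(t)=\sum_\rho(t-\rho)^{-1}$, where $\rho$ runs over the complex roots with multiplicity. Thus $|p(t)|<2d|p'(t)|$ forces $t$ to be within $2dl$ of a root, and the line meets $E_{h,j}$ in a set of length at most $4dl^2$. Now apply Fubini's theorem.
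\end{proof}

\section{Proof of Theorem \ref{mainthm}}

For an admissible function $\Phi$ on $\R^d$ we put
$$
\Phi^-(\x)=\min_{|\y|\leq1}\Phi(\x+\y),\qquad\Phi^+(\x)=\max_{|\y|\leq1}\Phi(\x+\y).
$$
These functions are continuous, and $1\leq\Phi^-\leq\Phi\leq\Phi^+$.

\begin{lemma}\label{lempm}
Both $\Phi^-$ and $\Phi^+$ satisfy condition \textup{(iii)} of Definition \ref{defadm}, with the same $C$ as $\Phi$.
\end{lemma}

\begin{proof}
It suffices to show that $\{\Phi^-\leq T<\Phi^+\}$ has volume $O(T^{d-1})$. By the intermediate value theorem, each point of this set is within distance $1$ of a point $\z$ with $\Phi(\z)=T$. By (i) and (ii), we have $|\z|=O(T)$ and $F(\z,T)=0$. Lemma \ref{lemtube} now gives the bound, unless $F(\cdot,T)$ is the zero polynomial. That happens for only finitely many $T$, and for these we enlarge the implied constant.
\end{proof}

From now on $q=|S|-1$ and $\delta=1/(mn)$. For $v\in S$ let $f_v=\Phi_v^{d_vn}$. Let $f_v^\pm=(\Phi_v^\pm)^{d_vn}$ if $v$ is infinite, and $f_v^\pm=f_v$ if $v$ is finite. We define three functions on $G$ by
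$$
f(\x)=\prod_{v\in S}f_v(\x_v),\qquad f^\pm(\x)=\prod_{v\in S}f_v^\pm(\x_v).
$$
For infinite $v$ put $c_v=C_v$. For finite $v$ put $Q_v=\fN(\fp_v)^n$ and $c_v=(1-Q_v^{-1})/\log Q_v$. Finally, let $c=\prod_{v\in S}c_v$.

\begin{lemma}\label{lemvol}
Let $g$ be one of $f$, $f^-$, $f^+$. For $Y\geq1$ we have
$$
\mu\{g\leq Y\}=
\begin{cases}
\dfrac{c}{q!}\,Y(\log Y)^q+O\left(Y(1+\log Y)^{q-1}\right)&\text{if }q\geq1,\\[2mm]
cY+O\left(Y^{1-\delta}\right)&\text{if }q=0,
\end{cases}
$$
with implied constants depending only on $\mathcal N$ and $\fN(S)$.
\end{lemma}

\begin{proof}
Let $g_v$ be the factor of $g$ at $v$, and let $V_v(t)=\mu_v\{g_v\leq t\}$. For infinite $v$, condition (iii), Lemma \ref{lempm} and the inequality $d_v\leq m$ give
\begin{equation}\label{local}
V_v(t)=c_vt+O\left(t^{1-\delta}\right)\qquad(t\geq1).
\end{equation}
This settles the case $q=0$, so we assume $q\geq1$.

Let $\nu_v$ be the image of the measure $g_v^{-1}d\mu_v$ under the map $\log g_v$. It is a measure on $[0,\infty)$, and we claim that
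\begin{equation}\label{linear}
\nu_v([0,u])=c_vu+O(1)\qquad(u\geq0)
\end{equation}
for every $v\in S$. If $v$ is infinite, this follows from \eqref{local} and the integration by parts
$$
\nu_v([0,u])=\frac{V_v(\exp u)}{\exp u}+\int_1^{\exp u}\frac{V_v(t)}{t^2}\,dt.
$$
If $v$ is finite, $g_v$ takes the values $Q_v^j$ for integers $j\geq0$, and $V_v(Q_v^j)=Q_v^j$. Hence $\nu_v([0,u])=1+(1-Q_v^{-1})\lfloor u/\log Q_v\rfloor$, and \eqref{linear} holds again.

Write $u_+=\max\{u,0\}$. By \eqref{linear} there is a constant $b\geq0$ such that
$$
c_v(u-b)_+\leq\nu_v((-\infty,u])\leq c_v(u+b)_+\qquad(u\in\R,\ v\in S).
$$
The two bounds are the distribution functions of the measure $c_v\,dt$ on $[b,\infty)$ and on $[-b,\infty)$. Convolution with a positive measure preserves inequalities between distribution functions. Fix an infinite place $w$ and let $\nu$ be the convolution of the $q$ measures $\nu_v$ with $v\neq w$. Replacing the factors one at a time, and using the formula for the volume of a simplex, we obtain
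$$
\frac{c}{c_w}\,\frac{(u-qb)_+^q}{q!}\leq\nu((-\infty,u])\leq\frac{c}{c_w}\,\frac{(u+qb)_+^q}{q!}.
$$
It follows that, for $u\geq0$ and every $t\leq u$,
\begin{equation}\label{conv}
c_w\,\nu([0,u])=\frac{c}{q!}u^q+O\left((1+u)^{q-1}\right),\qquad\nu((t-1,t])=O\left((1+u)^{q-1}\right).
\end{equation}

Now let $u=\log Y$. Integrating first over $k_w^n$ and applying \eqref{local}, we find
$$
\mu\{g\leq Y\}=\int_{[0,u]}V_w(\exp(u-t))\exp(t)\,d\nu(t)
=Y\int_{[0,u]}\Big(c_w+O\big(\exp(-\delta(u-t))\big)\Big)\,d\nu(t).
$$
The first estimate in \eqref{conv} evaluates the contribution of $c_w$. For the rest, split the range into the intervals $(u-j-1,u-j]$ with $j\geq0$. By the second estimate, they contribute
$$
O\Big(Y(1+u)^{q-1}\sum_{j\geq0}\exp(-\delta j)\Big)=O\left(Y(1+u)^{q-1}\right).
$$
This proves the lemma.
\end{proof}

We can now prove Theorem \ref{mainthm}. Let $Y=\cH^{mn}$ and $Z=\{f\leq Y\}$. For $\ba\in\cO_S^n$ we have $f(\ba)=H_{\mathcal N}(\ba)^{mn}$, so that $\cO_S^{\mathcal N}(\cH)=Z\cap\cO_S^n$. The set $Z$ is compact, because each $f_v$ is continuous, is at least $1$, and has compact sublevel sets. The ultrametric inequality gives $Z+U=Z$. Hence Lemma \ref{lemcount} applies.

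On $\x+B$ the values of $f$ lie between $f^-(\x)$ and $f^+(\x)$. The set $W$ of that lemma is therefore contained in $\{f^-\leq Y<f^+\}$, and
$$
\left|\left|\cO_S^{\mathcal N}(\cH)\right|-\frac{\mu\{f\leq Y\}}{D}\right|\leq\frac{6^{mn}}{\Vol(B)}\Big(\mu\{f^-\leq Y\}-\mu\{f^+\leq Y\}\Big).
$$
Apply Lemma \ref{lemvol} to all three measures. The main terms on the right cancel. Since $1/D\leq2^{sn}$ and $\cH\geq\cH_0>1$, the error terms add up to $O(\cH^{mn}(\log\cH)^{q-1})$ if $q\geq1$ and to $O(\cH^{mn-1})$ if $q=0$. Their constants depend only on $\mathcal N$, $\fN(S)$ and $\cH_0$. The main term on the left is $\cH^{mn}(\log\cH)^q$ times
$$
\frac{c\,(mn)^q}{q!\,D}=\frac{2^{sn}(mn)^q}{q!\,|\Delta_k|^{n/2}}\prod_{v\in S_\infty}C_v\prod_{v\in S_\fin}\frac{1-\fN(\fp_v)^{-n}}{n\log\fN(\fp_v)}=\Big(\prod_{v\in S_\infty}C_v\Big)B^{(n)}_{k,S},
$$
because $q-|S_\fin|=r+s-1$. This completes the proof. \qed

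\end{document}
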